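\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\begin{titlepage}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\vspace{1cm}

\begin{center}
{\large \bf On Admissible Quantization Rules for Black Holes}
\end{center}

\bigskip

\begin{abstract}
A necessary and sufficient condition is derived for a sharp, uniformly
populated level of a black hole to emit a prescribed line spectrum: no
branching ratio may exceed the ratio of the final and initial degeneracies.
If the degeneracies are $e^{A/4}$ and the lines follow the Hawking envelope,
then for any large nonextremal Kerr hole the line spacing $\Delta$ and the
area quantum $\alpha$ obey
\[ \Delta\le 2\pi\Gamma_H;\qquad \alpha\le 8\pi\Gamma_H/T. \]
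Here $T$ is the temperature and $\Gamma_H$ is the number of Hawking quanta
per unit time. With photons and gravitons this gives $\alpha<0.11$. The values
$4\ln2$, $4\ln3$, $8\pi$ and the rule $M_N=[N(N+1)]^{1/4}$ are thereby
excluded. A splitting of the levels can remove the conflict only if it is
comparable to their spacing.
\end{abstract}

\end{titlepage}

Discrete black-hole spectra go back to Bekenstein \cite{be}, who applied the
Ehrenfest principle to the horizon area $A$, a quantity conserved in
reversible processes \cite{cr}. In Planck units, used throughout, the
resulting rule is
\beq\label{area}
A_n=\alpha n .
\eeq
Counting of states suggests $\alpha=4\ln2$ \cite{mu,bm}. Quasinormal modes
suggest $4\ln3$ \cite{hq} or $8\pi$ \cite{mag}, and the last value also comes
from a reduced phase space quantization \cite{gm}. Khriplovich \cite{kh}
supported (\ref{area}) by a correspondence argument and, extrapolating from
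the extreme Kerr hole, proposed for a hole of spin $j\le N$
\beq\label{kh}
M_N=[N(N+1)]^{1/4},\qquad
A_{Nj}=8\pi\left[M_N^2+\sqrt{M_N^4-j(j+1)}\,\right].
\eeq
For $j\ll N$ this amounts to $\alpha=8\pi$ with integer $n=2N$. The radiation
expected in \cite{kh} consists of lines under a thermal envelope.

Less is known about which of these rules are consistent with such radiation.
The width of a level is commonly estimated by the Hawking emission rate, and
then it comes out far below the spacing \cite{bm,ag}. The closest earlier
result is due to Hod \cite{hod}. He took constant matrix elements, identified
the entropy of the radiation with the Shannon entropy of the line intensities,
and imposed the generalized second law. Among the values $\alpha=4\ln k$ he
found $k=2,3$ admissible with three massless neutrinos, and none with fewer
than two. The entropy carried by the emission times, which depends on the line
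widths, does not enter that estimate. A tension with Hawking radiation was
also announced, without details, in \cite{cvk}. Recently Zhang and Liu
\cite{zl} showed that an equidistant spectrum of the horizon boost generator
disagrees with semiclassical correlations across the horizon. In their example
with $\alpha=8\pi$, the lower bound on a perturbation that could restore
agreement is about $0.2\%$ of the spacing.

Below we find exactly which line intensities a given system of levels can
produce. The matrix elements are arbitrary, and no second law is postulated.

\bigskip

Let a level consist of $g$ states. By a line $c$ we mean a partial wave of the
emitted quantum together with a final level, of degeneracy $g_c$. The
transition amplitudes form a $g_c\times g$ matrix $L_c$. Narrow levels decay
according to the Weisskopf--Wigner, or weak coupling, theory \cite{dav}. Until
a jump occurs, the state evolves with
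\beq\label{U}
U(t)=\exp\left(-i\Lambda t-\tfrac12\hat\Gamma t\right),\qquad
\hat\Gamma=\sum_c L_c^\dagger L_c .
\eeq
A jump $c$ in the interval $dt$ takes the initial density matrix $\rho$ to
$L_cU\rho\,U^\dagger L_c^\dagger\,dt$, whose trace is the probability of that
jump. The Hermitian matrix $\Lambda$ describes the fine structure of the
level, radiative shifts included. We call the level sharp if $\Lambda=0$, as it
is when (\ref{area}) or (\ref{kh}) is taken literally. Both this assumption and
(\ref{U}) itself will be relaxed later. The initial level is always taken
uniformly populated, $\rho=1/g$. Any emission law valid for all states of the
level is valid for this mixture.

To treat a hole of definite spin, let a level mean all multiplets of given
mass and $j$, and let $g$ be their number. By the Wigner--Eckart theorem an
amplitude is a Clebsch--Gordan coefficient times a reduced matrix acting on
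the multiplet labels. For rotationally invariant $\rho$ the coefficients drop
out on summation over projections, so the same equations hold for the reduced
matrices. Partial waves with a common final level may be recombined unitarily,
for instance into spheroidal ones, without changing $\hat\Gamma$.

The black hole enters through the assumption that $g=e^{A/4}$ up to a
power-law factor. For a nonextremal hole with $j\gg1$ the first law then gives
\beq\label{x}
g_c/g=e^{-x_c},\qquad x=(\omega-m\Omega)/T .
\eeq
Here $\omega$ is the frequency of the quantum, $m$ is the decrease of $j$, and
$\Omega$ and $T$ are the angular velocity and temperature of the horizon. All
formulae containing $x$ refer to the limit $M\to\infty$ at fixed $M\omega$.

\bigskip

Our basic result is the following. {\it For sharp levels, the probability that
the emission begins with the lines $c_1,\dots,c_r$, which lead to a level of
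degeneracy $g_f$, satisfies
\beq\label{chain}
P(c_1,\dots,c_r)\le g_f/g .
\eeq
Finitely many numbers $b_c\ge0$ with unit sum can be the branching ratios of a
sharp level if and only if
\beq\label{main}
b_c\le g_c/g\quad\mbox{for every line } c .
\eeq}

To prove it, define for $\sigma>0$
\beq\label{F}
F_c(\rho)=\int_0^\infty dt\,e^{-\sigma t}\,
L_cU(t)\,\rho\,U^\dagger(t)L_c^\dagger .
\eeq
For $\Lambda=0$ we have $F_c(1)=RR^\dagger$ with
$R=L_c(\hat\Gamma+\sigma)^{-1/2}$. From $L_c^\dagger L_c\le\hat\Gamma$ it
follows that $R^\dagger R\le1$, and hence
\beq\label{F1}
F_c(1)=L_c(\hat\Gamma+\sigma)^{-1}L_c^\dagger\le1 .
\eeq
The maps $F_c$ preserve inequalities between Hermitian matrices. Therefore
$F_{c_r}\cdots F_{c_1}(1/g)\le1/g$ on the last level. Taking the trace and
letting $\sigma\to0$, we get (\ref{chain}). Its case $r=1$ is (\ref{main}).

Conversely, let (\ref{main}) hold. Form a list in which each number $gb_c/g_c$
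is repeated $g_c$ times. Its entries lie in $[0,1]$ and add up to the integer
$g$. By Horn's theorem \cite{horn}, every such list is the diagonal of an
orthogonal projector of rank $g$, here acting in
$\bigoplus_c\mathbb C^{g_c}$. Let $V$ map the initial level isometrically onto
the range of this projector, and let $V_c$ be its component in
$\mathbb C^{g_c}$. Put $L_c=\sqrt\Gamma\,V_c$ with any number $\Gamma>0$. Then
$\hat\Gamma=\Gamma$, all states decay with the same lifetime, and the
branching ratios are $\Tr V_cV_c^\dagger/g=b_c$. The proof is complete.

The mechanism is simple. The golden-rule rate $\Tr L_c^\dagger L_c/g$ is only
the initial rate of a line. The matrix $L_c$ has rank at most $g_c$, and the
line fades when the states coupled to it are used up. Dark or trapped states
of this kind are well known in optics and nuclear physics \cite{ms,sz}. For a
black hole the effect is controlled by the area law.

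\bigskip

Consider first the rules in which the mass depends on one integer only,
$M^2\simeq\alpha n/16\pi$, as in (\ref{kh}). Here we collect all states with
given $n$ into one level, of degeneracy $g_n\simeq Cn^se^{\alpha n/4}$, and
label partial waves by their projections on a fixed axis. Suppose that quanta
are emitted one at a time, into $\nu$ partial waves. {\it With suitable matrix
elements a large hole with sharp levels evaporates if $\alpha<4\ln(1+\nu)$.
If $\alpha>4\ln(1+\nu)$, then for any matrix elements the mean number
$\bar r$ of quanta that it ever emits stays bounded:
\beq\label{stall}
\limsup_{n\to\infty}\bar r\le\frac{\nu}{e^{\alpha/4}-1-\nu}\,.
\eeq}

In the first case $\sum_cg_c/g_n\to\nu/(e^{\alpha/4}-1)>1$, so that
$b_c=g_c/\sum_{c'}g_{c'}$ satisfy (\ref{main}) at all sufficiently high
levels. In the second case note that $\bar r$ is the sum of
$P(c_1,\dots,c_r)$ over all chains of all lengths. The number of chains that
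descend by $p$ levels is at most
$\sum_r\binom{p-1}{r-1}\nu^r=\nu(1+\nu)^{p-1}$. Thus (\ref{chain}) gives
\[
\bar r\le\sum_{p\ge1}\nu(1+\nu)^{p-1}\,g_{n-p}/g_n .
\]
The ratio $g_{n-p}/g_n$ tends to $e^{-\alpha p/4}$ and is bounded by a
constant times $(1+p)^{|s|}e^{-\alpha p/4}$. We may therefore pass to the
limit term by term, which yields (\ref{stall}). The borderline case $\nu=1$,
$\alpha=4\ln2$ is the old observation that $2^{n-1}$ counts the ways down the
ladder of levels \cite{bm,ds}.

Photons and gravitons with $l\le l_0$ provide $\nu=4(l_0+1)^2-10$ partial
waves, while for the rule (\ref{kh}) $e^{\alpha/4}-1=534.5$. Even with all
$474$ waves up to $l_0=10$, such a hole emits on average fewer than eight
quanta in its entire life. If all $l$ are allowed, the $26$ waves with $l\le2$
account by (\ref{main}) for less than $5\%$ of the decays of the level. In
Hawking radiation they carry over $99\%$ of the quanta \cite{page}.

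\bigskip

We now turn to arbitrary spin and compare the intensities with the Hawking
spectrum. Both (\ref{area}) and (\ref{kh}) give equidistant lines in each
partial wave, with spacings $\Delta=\alpha T/4$ and $\Delta=1/(4M)$,
respectively. Assign to every line the Hawking flux \cite{haw} of the positive
frequencies nearest to it,
\beq\label{gam}
\gamma_c=\int_{|\omega-\omega_c|<\Delta/2}\frac{d\omega}{2\pi}\,
\frac{{\cal T}(\omega)}{e^{x}\mp1},\qquad
\Gamma=\sum_c\gamma_c\le\Gamma_H .
\eeq
Here ${\cal T}$ is the greybody factor of the partial wave, and $\Gamma_H$ is
the total number of Hawking quanta per unit time. We say that the lines follow
the Hawking envelope if $b_c=\gamma_c/\Gamma$. This prescribes only the
relative intensities. {\it The lines of a sharp level can follow the Hawking
envelope only if
\beq\label{bound}
\Delta\le2\pi\Gamma_H,\qquad\mbox{or, for the rule (\ref{area}),}\qquad
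\alpha\le8\pi\Gamma_H/T .
\eeq}

Indeed, take a boson line with $\omega>0$ and $x>0$ throughout its interval,
and let ${\cal T}_c$ be the minimum of ${\cal T}$ there. Then
\beq\label{low}
\gamma_ce^{x_c}\ge\frac{{\cal T}_c}{2\pi}
\int_{-\Delta/2}^{\Delta/2}e^{-u/T}du\ge\frac{{\cal T}_c\Delta}{2\pi}\,.
\eeq
On the other hand, (\ref{x}) and (\ref{main}) require
$\gamma_ce^{x_c}\le\Gamma$. Hence ${\cal T}_c\Delta\le2\pi\Gamma_H$. In a fixed
partial wave ${\cal T}\to1$ at frequencies high above the barrier, and
(\ref{bound}) follows.

There is little room for improvement. If ${\cal T}/(1\mp e^{-x})\le K$ in all
waves, then $\gamma_ce^{x_c}\le(KT/\pi)\sinh(\Delta/2T)$. The condition
$2KT\sinh(\Delta/2T)\le2\pi\Gamma$ is then sufficient for (\ref{main}), and for
$\Delta\ll T$ it is (\ref{bound}) up to the factor $K$. For a nonrotating hole
$K$ is close to unity, since the barrier is almost opaque to photons and
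gravitons with $\omega\sim T$. The proof also shows that if only
$b_c\ge\gamma_c/(\kappa\Gamma)$ is required, the bound is weakened just by the
factor $\kappa$. This covers approximate envelopes, and also a competition
from jumps with several quanta, which merely add positive terms to
$\hat\Gamma$.

For a nonrotating hole $T=1/(8\pi M)$, and Page's computation \cite{page}
gives $M\Gamma_H<1.7\times10^{-4}$ for photons and gravitons. Applying
(\ref{bound}) at $1\ll j\ll M^2$, we obtain
\beq\label{num}
\alpha\le64\pi^2M\Gamma_H<0.11 .
\eeq
This is $25$ times below $4\ln2$ and over $200$ times below $8\pi$. The
conflict is not confined to the far tail of the spectrum: for $\alpha\ge4\ln2$
it arises in every line with ${\cal T}_c>0.04$. Three massless neutrinos would
raise $\Gamma_H$ about tenfold and give $\alpha<1.1$. So the values $4\ln2$ and
$4\ln3$ are excluded even in the case where Ref.~\cite{hod} admits them.

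For rotating holes, Agullo et al.\ \cite{ag} computed the value
$\alpha_{\rm crit}=4\Gamma_H/T$ below which the lines overlap. Our bound reads
$\alpha\le2\pi\alpha_{\rm crit}$, so that the regime of well separated lines,
$\alpha\gg\alpha_{\rm crit}$, is absent at every nonextremal spin. Their fit
gives $\alpha_{\rm crit}<2$ for $j/M^2<0.9$. Since $T\le1/(8\pi M)$, this
implies $\Gamma_H<1/(16\pi M)$. The rule (\ref{kh}) needs
$\Gamma_H\ge1/(8\pi M)$, and it therefore fails in this whole range.

The relation to Hod's criterion can now be seen. Taking the logarithm of
(\ref{main}) and averaging over the lines, we find
$-\sum b_c\ln b_c\ge\sum b_cx_c$, which is the inequality postulated in
\cite{hod}. In that average the lines suppressed by the barrier compensate for
the overloaded ones, whereas (\ref{main}) must hold for each line separately.
The stronger conclusion uses the spectrum of a uniformly populated level. If
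only the average spectrum of a long cascade were prescribed, (\ref{chain}) and
the subadditivity of entropy would give Hod's inequality for that average.

\bigskip

One might hope that a small splitting of the levels, by mixing the dark states
with the others, would restore the Hawking intensities. The following estimate
shows how large it has to be. {\it If the eigenvalues of $\Lambda$ lie in an
interval of length $w$, then for all $\sigma>0$ and $D>0$
\beq\label{split}
F_c(1)\le\frac{w}{2\pi\sigma}+\frac1\pi\arsinh\frac D\sigma
+\left(1+\frac w{2D}\right)^2 .
\eeq}
For $w=0$, $D\to0$ this returns (\ref{F1}). The first term corresponds to
Weisskopf's estimate for the decay rate of a compound nucleus \cite{we}.

For the proof, shift the energy so that $\|\Lambda\|\le w/2$. Take a unit
vector $v$ of the final level and put
\[
\varphi=L_c^\dagger v,\qquad B=\hat\Gamma+\sigma,\qquad
\eta(E)=(E-\Lambda-iB/2)^{-1}\varphi .
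\]
By the Plancherel theorem,
\beq\label{pl}
\langle v,F_c(1)v\rangle
=\int_0^\infty dt\,e^{-\sigma t}\|U^\dagger(t)\varphi\|^2
=\int\frac{dE}{2\pi}\,\|\eta(E)\|^2 .
\eeq
Write $\langle\eta,\varphi\rangle=X-iY$, where
$X=\langle\eta,(E-\Lambda)\eta\rangle$ and $Y=\langle\eta,B\eta\rangle/2$.
Then
\[
X^2+Y^2=|\langle L_c\eta,v\rangle|^2\le\langle\eta,\hat\Gamma\eta\rangle
=2Y-\sigma\|\eta\|^2 .
\]
Since $2Y-Y^2\le1$, we get $X^2+\sigma\|\eta\|^2\le1$. Let
$\delta=\max(|E|-w/2,\,0)$, so that $|X|\ge\delta\|\eta\|^2$. Using also
$\sigma^2\|\eta\|^4\le\sigma\|\eta\|^2$, we arrive at
\[
\|\eta\|^2\le(\sigma^2+\delta^2)^{-1/2}.
\]
The contribution of the region $\delta\le D$ to (\ref{pl}) is thus bounded by
the first two terms of (\ref{split}). For $\delta>D$ we compare $\eta$ with
$\eta_0=(E-iB/2)^{-1}\varphi$. The identity
$\eta=\eta_0+(E-iB/2)^{-1}\Lambda\eta$ gives
$\|\eta\|\le\|\eta_0\|+w\|\eta\|/(2|E|)$, that is,
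\[
\|\eta\|\le\left(1+\frac w{2\delta}\right)\|\eta_0\| .
\]
Finally, $\int\|\eta_0\|^2dE/2\pi=\langle\varphi,B^{-1}\varphi\rangle\le1$ by
(\ref{F1}). This yields the last term of (\ref{split}).

Suppose now that the hole radiates steadily at the Hawking rates. Apart from
transients, its first quantum then appears in the line $c$ with probability
density $\gamma_ce^{-\Gamma t}$. We assume only a smeared form of this law,
\[
\Tr F_c(1/g)\ge\frac{\gamma_c}{\Gamma_H+\sigma},
\]
at a single value of $\sigma$, which will be much smaller than $\Delta$.
Combine it with (\ref{x}), with (\ref{low}) for ${\cal T}_c\to1$, and with
(\ref{split}) for $D=\Delta$. If $w\le\Delta$, the last term of (\ref{split})
is at most $9/4$, and we obtain
\beq\label{w}
\frac w\Delta\ge\frac{\sigma}{\Gamma_H+\sigma}
-\frac\sigma\Delta\left(2\arsinh\frac\Delta\sigma+\frac{9\pi}2\right).
\eeq
For $w>\Delta$ this inequality is trivially true.

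For a slowly rotating hole emitting photons and gravitons, $\alpha\ge4\ln2$
means $\Delta/\Gamma_H>162$, and the rule (\ref{kh}) means
$\Delta/\Gamma_H>1470$. Choosing $\sigma=\Delta/100$ and $\sigma=\Delta/200$,
respectively, we find
\beq\label{wn}
w>0.37\,\Delta\quad(\alpha\ge4\ln2);\qquad
w>0.74\,\Delta\quad(\alpha=8\pi).
\eeq
These splittings are some sixty and a thousand times the natural width. In
general, with $\epsilon=\Gamma_H/\Delta$ and $\sigma=\sqrt\epsilon\,\Delta$,
the right-hand side of (\ref{w}) is $1-O(\sqrt\epsilon\,|\ln\epsilon|)$. The
narrower the natural width, the more completely the sublevels must span the
gap. The premise of narrow levels is thus contradicted.

The conclusion that the lines are broad does not depend on the approximation
(\ref{U}). Assume only that the amplitude for the first quantum to appear at
time $t$ in the line $c$ is a linear map $W_c(t)$ from the initial level to the
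final one. By conservation of probability, $W_c$ is a contraction from
$\mathbb C^g$ to $L^2(dt)\otimes\mathbb C^{g_c}$, so $W_cW_c^\dagger\le1$.
Tracing over the final level, we find for the normalized state of the quantum
\[
\rho_c=\frac{\Tr_f W_cW_c^\dagger}{gb_c}\le\frac{g_c}{gb_c}\,.
\]
Its von Neumann entropy therefore obeys $S(\rho_c)\ge\ln(gb_c/g_c)$. Frank and
Lieb \cite{fl} proved that the differential entropies $h_t$, $h_\omega$ of two
Fourier conjugate variables, when finite, satisfy
$h_t+h_\omega\ge\ln2\pi+S(\rho_c)$. If the waiting time is positive with mean
at most $1/\Gamma$, then $h_t\le\ln(e/\Gamma)$, the value for the exponential
law. For $b_c=\gamma_c/\Gamma$ we get from (\ref{low})
\beq
e^{h_\omega}\ge\frac{2\pi}{e}\,\gamma_ce^{x_c}\ge\frac{{\cal T}_c\Delta}{e}\,.
\eeq
The quantity $e^{h_\omega}$ is the effective width of the line. It equals the
full width for a rectangular profile, and $2\pi\Gamma$ for a Lorentzian of
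width $\Gamma$. So a line well above the barrier has an effective width of at
least a third of the spacing, whatever the dynamics.

\bigskip

These results limit the spacing of the levels and leave open whether the area
is discrete on a finer scale. In loop quantum gravity the distinction is
essential. The equidistant flux-area spectrum with $\alpha=4\ln3$ \cite{blv},
if read as a system of sharp mass levels, violates (\ref{num}). The standard
area spectrum, whose resemblance to (\ref{kh}) was pointed out in \cite{kh},
has a mean spacing that tends to zero for large areas \cite{bcr}, and the bound
(\ref{bound}) does not exclude it.

\begin{thebibliography}{99}

\bibitem{be} J.D. Bekenstein, Lett. Nuovo Cimento {\bf 11} (1974) 467.

\bibitem{cr} D. Christodoulou, Phys. Rev. Lett. {\bf 25} (1970) 1596.

\bibitem{mu} V.F. Mukhanov, JETP Lett. {\bf 44} (1986) 63.

\bibitem{bm} J.D. Bekenstein and V.F. Mukhanov, Phys. Lett. B {\bf 360} (1995)
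7; gr-qc/9505012.

\bibitem{hq} S. Hod, Phys. Rev. Lett. {\bf 81} (1998) 4293.

\bibitem{mag} M. Maggiore, Phys. Rev. Lett. {\bf 100} (2008) 141301.

\bibitem{gm} G. Gour and A.J.M. Medved, gr-qc/0211089; gr-qc/0212021.

\bibitem{kh} I.B. Khriplovich, {\it On quantization of black holes},
BINP 98-17; Phys. Lett. B {\bf 431} (1998) 19.

\bibitem{ag} I. Agullo, V. Cardoso, A. del Rio, M. Maggiore and J. Pullin,
Phys. Rev. Lett. {\bf 126} (2021) 041302; arXiv:2007.13761, Eq.~(6).

\bibitem{hod} S. Hod, {\it Black-hole radiation, the fundamental area unit,
and the spectrum of particle species}, gr-qc/0007013.

\bibitem{cvk} A. Coates, S.H. V\"olkel and K.D. Kokkotas, {\it On black hole
area quantization and echoes}, arXiv:2201.03245.

\bibitem{zl} H.-M. Zhang and L.-H. Liu, {\it Probing black hole area
quantization with horizon shear correlations and Krylov dynamics},
arXiv:2612.07567, Sec.~3.

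\bibitem{dav} E.B. Davies, Commun. Math. Phys. {\bf 39} (1974) 91.

\bibitem{horn} A. Horn, Amer. J. Math. {\bf 76} (1954) 620.

\bibitem{ms} J.R. Morris and B.W. Shore, Phys. Rev. A {\bf 27} (1983) 906.

\bibitem{sz} V.V. Sokolov and V.G. Zelevinsky, Nucl. Phys. A {\bf 504} (1989)
562; E.~Persson, T. Gorin and I. Rotter, nucl-th/9805029.

\bibitem{ds} U.H. Danielsson and M. Schiffer, Phys. Rev. D {\bf 48} (1993)
4779.

\bibitem{page} D.N. Page, Phys. Rev. D {\bf 13} (1976) 198.

\bibitem{haw} S.W. Hawking, Commun. Math. Phys. {\bf 43} (1975) 199.

\bibitem{we} V. Weisskopf, Phys. Rev. {\bf 52} (1937) 295.

\bibitem{fl} R.L. Frank and E.H. Lieb, Ann. Henri Poincar\'e {\bf 13} (2012)
1711.

\bibitem{blv} J.F. Barbero G., J. Lewandowski and E.J.S. Villase\~nor,
Phys. Rev. D {\bf 80} (2009) 044016.

\bibitem{bcr} M. Barreira, M. Carfora and C. Rovelli, Gen. Rel. Grav.
{\bf 28} (1996) 1293.

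\end{thebibliography}

\end{document}
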